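\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\begin{document}
\title{On the expected diameter of a vector-valued\\ $L_2$-bounded martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $\sqrt3$ bound of Dubins, Gilat \& Meilijson on the expected diameter of a real martingale of unit variance is shown to hold in every Hilbert space, even for the diameter of the smallest ball containing the path. It is the first of a sequence of sharp inequalities: the largest total length of $k$ non-overlapping increments has expectation at most $\sqrt{4k-1}$. Martingales that nearly attain $\sqrt3$ stay near a straight line, and the continuous ones that attain it are all identified. The whole sequence of inequalities characterizes Hilbert space among Banach spaces. The first inequality alone does not, since it survives all small smooth perturbations of the norm. The least bound on the expected diameter valid in all Banach spaces is $2\sqrt2$.
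\end{abstract}

\section{Introduction}

Lester Dubins, David Gilat \& Isaac Meilijson (\cite{DGM}, 2009) consider a real $L_2$-bounded martingale whose last term has standard deviation $\sigma$, and prove that its diameter $D$ satisfies $E[D]\le\sqrt3\,\sigma$. Equality holds for standard Brownian Motion $B$, with running maximum $M$ and minimum $m$, stopped at
\begin{equation}\label{Td}
\TT_d=\inf\{t\ge0:(M(t)-B(t))\wedge(B(t)-m(t))\ge d\}.
\end{equation}
Their main theorem states that $\TT_{1/(2c)}$ maximizes $E[D(\tau)-c\tau]$ over integrable stopping times $\tau$, that the maximum is $3/(4c)$, and that no other $\TT_d$ attains it. Its predecessor is the work of Dubins \& Schwarz (\cite{DS}, 1988). They show that the expected supremum of a nonnegative submartingale is at most $\sqrt2$ times the $L_2$-norm of its last term, with equality for a suitably stopped $|B|$.

Later work treats other estimates for the diameter of a real martingale (Os\c{e}kowski \cite{Os}, 2015), upcrossings and local time (Gilat, Meilijson \& Sacerdote \cite{GMS1,GMS2}), and the spider process with distances measured along its rays (Ernst \cite{Er}, 2016; Bednarz, Ernst \& Os\c{e}kowski \cite{BEO}). We know of no sharp bound on the expected Euclidean diameter of a martingale, even in the plane. The Dubins \& Schwarz inequality, applied to the norm, gives $2\sqrt2$. One cannot simply project on a line, because the direction of the diameter depends on the entire path.

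This article shows that the sharp bound is $\sqrt3$ in every dimension, and proves it for a larger family of functionals. Let $\HH\ne\{0\}$ be a real separable Hilbert space with norm $|\cdot|$. Let $X$ be an $L_2$-bounded martingale in $\HH$, either in discrete time or with c\`adl\`ag paths under the usual conditions. Only increments matter, so we take $X_0=0$ throughout and write $\sigma^2=E|X_\infty|^2$. Define the {\em diameter} and the {\em radius} by
\[
D=\sup_{s,t}|X_t-X_s|,\qquad R=\inf_{z\in\HH}\sup_t|X_t-z|.
\]
Then $D\le2R$, and off the line the inequality can be strict. Put $V_0=0$ and
\[
V_k=\sup\Big\{\sum_{i=1}^k|X_{t_i}-X_{s_i}|:\ s_1\le t_1\le s_2\le\dots\le s_k\le t_k\Big\},
\]
so that $V_1=D$. As in \cite{DGM}, the {\em $c$-problem} is to maximize the expected reward less $c\sigma^2$.

The stopping time suited to $V_k$ is built in stages. Let $\tau_1$ be the first time $B$ has diameter $2d$. Set $\xi_1=1$ or $-1$ according as $B$ is then at its maximum or its minimum, and $\xi_i=(-1)^{i-1}\xi_1$. Let $\tau_{i+1}$ be the first time after $\tau_i$ at which $\xi_iB$ is $2d$ below its maximum since $\tau_i$. Finally, let $\TT_{d,k}$ be the first time after $\tau_k$ at which $\xi_kB$ is $d$ below its maximum since $\tau_k$. Thus $\TT_{d,1}=\TT_d$. Here is the main result.

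\begin{theorem}\label{main}
Let $c>0$.

\noindent{\rm(i)} Every $L_2$-bounded martingale in $\HH$ satisfies
\[
E\Big[\sup_{k\ge1}\Big(V_k-\frac{4k-1}{4c}\Big)^+\Big]\le c\sigma^2,
\]
and this remains true when $V_1$ is replaced by $2R$.

\noindent{\rm(ii)} For $B$ stopped at $\TT_{d,k}$, $\sigma^2=E[\TT_{d,k}]=(4k-1)d^2$ and $E[V_k]=(4k-1)d$.

\noindent{\rm(iii)} The $c$-problem with reward $V_k$, over all martingales in $\HH$, has value $\frac{4k-1}{4c}$. It is solved by Brownian Motion on a line, stopped at $\TT_{1/(2c),k}$.
\end{theorem}

\begin{corollary}\label{ratio}
In every Hilbert space,
\[
E[D]\le E[2R]\le\sqrt3\,\sigma\qquad\text{and}\qquad E[V_k]\le\sqrt{4k-1}\,\sigma\quad(k\ge1).
\]
More generally, $E[V_K]\le\sigma\sqrt{E(4K-1)^+}$ for every integrable random integer $K\ge0$, however it depends on $X$. All these bounds are attained, the last one for every law of $K$.
\end{corollary}

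For the diameter, the absence of the dimension has a pathwise explanation.

\begin{theorem}\label{reduce}
Let $(X_n,\FF_n)$ be a square-integrable martingale in $\HH$. On an extension of the probability space there is a real martingale $(Y_n,\GG_n)$, with $Y_0=0$, such that for all $n\ge1$
\[
E[(Y_n-Y_{n-1})^2\mid\GG_{n-1}]=E[\,|X_n-X_{n-1}|^2\mid\FF_{n-1}],
\]
and $X_0,\dots,X_n$ lie in a ball of diameter $\max_{j\le n}Y_j-\min_{j\le n}Y_j$.
\end{theorem}

\begin{corollary}\label{rewards}
Let $\Phi\ge0$ be nondecreasing and left-continuous. For given $\sigma$, the suprema of $E[\Phi(D)]$ and $E[\Phi(2R)]$ over martingales in $\HH$ both equal the supremum of $E[\Phi(D)]$ over real martingales.
\end{corollary}

To describe the extremal martingales, let $w=\inf_L\sup_t\dist(X_t,L)$, where $L$ ranges over the lines through the origin.

\begin{theorem}\label{equal}
Let $\sigma>0$ and write $E[D]=(1-\varepsilon)\sqrt3\,\sigma$.

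\noindent{\rm(i)} $E[w]\le9\,\varepsilon^{1/4}\sigma$. In particular, if $\varepsilon=0$ then almost every path lies on a line.

\noindent{\rm(ii)} Suppose $X$ is continuous. Then $\varepsilon=0$ if and only if $X_t=Y_tv$, where $v$ is a random unit vector and $Y_t=B(\langle Y\rangle_t)$ is a real martingale whose clock ends at $\langle Y\rangle_\infty=\TT_d$, $d=\sigma/\sqrt3$.

\noindent{\rm(iii)} $\TT_{1/(2c)}$ is the a.s.\ unique maximizer of $E[D(\tau)-c\tau]$ among all integrable stopping times of $B$.
\end{theorem}

The last theorem examines the role of the Euclidean norm. For a martingale with a square-integrable last term in a real Banach space, define $D$, $V_k$ and $\sigma$ by the norm $\|\cdot\|$ of that space.

\begin{theorem}\label{banach}
\mbox{}

\noindent{\rm(i)} A Banach space satisfies $E[V_k]\le\sqrt{4k-1}\,\sigma$, for all $k\ge1$ and all martingales, if and only if it is a Hilbert space.

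\noindent{\rm(ii)} Every Banach space satisfies $E[D]\le2\sqrt2\,\sigma$. In $\ell_1$ this constant is best possible.

\noindent{\rm(iii)} There is an absolute constant $\epsilon_0>0$ with the following property. Let $\|\cdot\|$ be an equivalent norm on $\HH$, with dual norm $\|\cdot\|_*$. Suppose that $\phi(x)=\|x\|_*^2-|x|^2$ is $C^3$ away from the origin, and that its derivatives of orders $0$ to $3$ have norm at most $\epsilon_0$ on $\{|x|=1\}$. Then the best constant for the expected diameter in $(\HH,\|\cdot\|)$ is exactly $\sqrt3$.
\end{theorem}

For instance, taking for $\phi$ a small nonzero multiple of $x_1^2x_2^2/|x|^2$ gives a non-Euclidean plane with constant $\sqrt3$.

\head{Comment on the methods and their sources} Theorem \ref{main} is proved by letting the martingale pull a point on a leash that lengthens up to $d$. While the leash lengthens, this is the online rule for enclosing balls studied by Zarrabi-Zadeh \& Chan (\cite{ZC}, 2006). Afterwards it is the play operator of hysteresis theory \cite{KP}. Bounding the oscillation of a martingale by means of a nearby path of finite length is an idea found in Pisier \& Xu (\cite{PX}, 1988) and in the theory of truncated variation \cite{LM}. The random signs behind Theorem \ref{reduce} are in the spirit of Gilat (\cite{Gi}, 1977). Kallenberg \& Sztencel (\cite{KS}, 1991) give a different reduction, to two dimensions, which keeps track of the norm rather than the diameter. Theorems \ref{equal} and \ref{banach}(iii) rest on a second proof of the $\sqrt3$ bound, which uses the classical energy formula for dual projections \cite{DM} and yields an exact remainder.

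\section{Leashes and dual projections - Proofs}

Sample $X$ along increasing finite sets of times that contain $0$ and $\infty$ and have dense union. This preserves $\sigma$. The path is right-continuous and has relatively compact range, so the sampled values of $V_k$, $R$ and $w$ increase to those of $X$. By monotone convergence, it is enough to prove the upper bounds for finite martingales $X_0,\dots,X_n$.

\subsection{Proof of Theorem \ref{main} and its corollary}

Fix $d\in(0,\infty]$ and put $g(s)=s\wedge d$ and $G(s)=2\int_0^sg$. Given points $x_0=0,x_1,\dots,x_n$ of $\HH$, define a follower $y_j$ and the distance $s_j$ it has travelled, starting from $y_0=0$ and $s_0=0$. Let $\Delta_j=|x_j-y_{j-1}|$. If $\Delta_j\le g(s_{j-1})$, set $\lambda_j=0$. Otherwise let $\lambda_j\in(0,\Delta_j)$ be the unique solution of
\[
\Delta_j-\lambda_j=g(s_{j-1}+\lambda_j).
\]
Obtain $y_j$ by moving $y_{j-1}$ a distance $\lambda_j$ towards $x_j$, and set $s_j=s_{j-1}+\lambda_j$. In both cases $|x_j-y_j|=\Delta_j-\lambda_j\le g(s_j)$. Write $r=g(s_n)$ and $\ell=s_n-r$.

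\begin{lemma}\label{leash}
{\rm(i)} There is a curve of length $\ell$ that passes in order through points $z_0,\dots,z_n=y_n$ with $|x_j-z_j|\le r$. Hence $V_k\le2kr+\ell$ and $2R\le2r+\ell$.

\noindent{\rm(ii)} If $x_j=X_j$ is a square-integrable martingale, then $E|X_n-y_n|^2+E[G(s_n)]\le E|X_n|^2$.
\end{lemma}

\noindent{\bf Proof}. Let $\gamma$ be the polygon through $y_0,\dots,y_n$, parametrized by arc length, so that $\gamma(s_j)=y_j$. Put $z_j=\gamma(s_j\vee r)$. If $s_j\ge r$, then $|x_j-z_j|\le g(s_j)\le r$. If $s_j<r$, then $|x_j-z_j|\le s_j+(r-s_j)=r$. So the restriction of $\gamma$ to $[r,s_n]$ is the required curve. The bound on $V_k$ is the triangle inequality, and every $x_j$ is within $r+\ell/2$ of $\gamma(r+\ell/2)$.

For (ii), observe that whether or not $\lambda_j=0$,
\[
\Delta_j^2-|X_j-y_j|^2=2\lambda_jg(s_j)+\lambda_j^2\ge G(s_j)-G(s_{j-1}).
\]
The point $y_{j-1}$ is determined by $X_0,\dots,X_{j-1}$ and lies in their convex hull. Hence it is square-integrable and
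\[
E[\Delta_j^2]=E|X_{j-1}-y_{j-1}|^2+E|X_j-X_{j-1}|^2.
\]
Combine the two displays and sum over $j$.

\head{Concluding the proof of Theorem \ref{main}} For finite $d$ we have $G(s_n)=r^2+2d\ell$. The function $2kr-r^2/(2d)$ has slope at least $1$ on $[0,d]$. Therefore, for all $k\ge1$,
\begin{equation}\label{pathwise}
2kr+\ell\le\frac{G(s_n)}{2d}+\frac{(4k-1)d}{2}-(d-r).
\end{equation}
With $d=1/(2c)$, Lemma \ref{leash} now gives (i).

For (ii) we quote two facts, both recorded in \cite[Lemmas 1 and 2]{DGM}. The first time $B$ has diameter $a$ has mean $a^2/2$ (Imhof \cite{Im}). The first time $B$ is $a$ below its maximum has mean $a^2$, and the maximum at that time has mean $a$ (Dubins \& Schwarz \cite{DS}). By the strong Markov property,
\[
E[\TT_{d,k}]=2d^2+4(k-1)d^2+d^2=(4k-1)d^2.
\]
Let $t_0$ minimize $\xi_1B$ on $[0,\tau_1]$, and let $t_i$ maximize $\xi_iB$ on $[\tau_i,\tau_{i+1}\wedge\TT_{d,k}]$ for $1\le i\le k$. The $i$th {\em swing} $|B(t_i)-B(t_{i-1})|$ equals $2d+\xi_i(B(t_i)-B(\tau_i))$. Its mean is $4d$ for $i<k$ and $3d$ for $i=k$. Thus $E[V_k]\ge(4k-1)d$, and (i) gives the reverse inequality. Claim (iii) follows from (i) and (ii).

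\head{Proof of Corollary \ref{ratio}} By Theorem \ref{main}(i),
\[
E[V_K]\le c\sigma^2+\frac{E(4K-1)^+}{4c},\qquad E[2R]\le c\sigma^2+\frac3{4c}.
\]
Minimize over $c$. For equality, let $K$ be independent of $B$ and known at time $0$, and stop at $\TT_{d,K}$, or at once if $K=0$. Then $\sigma^2=d^2E(4K-1)^+$ and $E[V_K]=d\,E(4K-1)^+$.

\subsection{Proof of Theorem \ref{reduce} and its corollary}

Use the follower with $d=\infty$. Then $\lambda_n=(\Delta_n-s_{n-1})^+/2$, and by Lemma \ref{leash}(i) the ball of radius $s_n$ about $y_n$ contains $X_0,\dots,X_n$. Adjoin a sequence of independent uniform variables, and let $\GG_n$ be generated by $\FF_n$ and the first $n$ of them. Starting from $Y_0=\eta_0=0$, we construct $Y_n$ and $\eta_n$ so that
\begin{equation}\label{induct}
\min_{j\le n}Y_j=\eta_n-s_n,\qquad \max_{j\le n}Y_j=\eta_n+s_n,\qquad |Y_n-\eta_n|=|X_n-y_n|.
\end{equation}
Assume this at time $n-1$. By Jensen's inequality, $a=E[\Delta_n\mid\FF_{n-1}]\ge|Y_{n-1}-\eta_{n-1}|$. So the $n$th uniform variable can be used to draw a sign $\zeta_n$ whose conditional mean, given $\GG_{n-1}\vee\FF_n$, is $(Y_{n-1}-\eta_{n-1})/a$, with $0/0=0$. Set
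\[
Y_n=\eta_{n-1}+\zeta_n\Delta_n,\qquad \eta_n=\eta_{n-1}+\zeta_n\lambda_n.
\]
The point $Y_n$ extends the old range by $2\lambda_n$ on the side $\zeta_n$, and $|Y_n-\eta_n|=\Delta_n-\lambda_n$. This gives (\ref{induct}). Given $\GG_{n-1}$, the mean of $Y_n$ is $Y_{n-1}$ and its variance is
\[
E[\Delta_n^2\mid\FF_{n-1}]-|X_{n-1}-y_{n-1}|^2=E[\,|X_n-X_{n-1}|^2\mid\FF_{n-1}].
\]
This proves the theorem. The corollary follows by sampling, since $\HH$ contains a line.

\subsection{Proof of Theorem \ref{equal}}\label{dual}

Let $(X_j,\FF_j)_{j\le n}$ be a finite martingale, $n\ge1$. Let $S_0<T_0$ be indices in $\{0,\dots,n\}$ and $u$ a unit vector, all three $\FF_n$-measurable. They will later mark the ends and the direction of the diameter. To avoid ties, put $S=S_0+U$ and $T=T_0+U$, where $U$ is uniform on $(0,1)$ and independent of $\FF_n$. For $0\le t\le n+1$, write $E_t$ and $P_t$ for conditioning on $\FF_{\lfloor t\rfloor\wedge n}$. The word {\em adapted} refers to these $\sigma$-fields.

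Define bounded random measures on $[0,n+1]\times\{|x|=1\}$ by
\[
\mu_S(dt,dx)=P_t(S_0=\lfloor t\rfloor,\,-u\in dx)\,dt,\qquad
\mu_T(dt,dx)=P_t(T_0=\lfloor t\rfloor,\,u\in dx)\,dt,
\]
and $\mu=\mu_S+\mu_T$. Limits of integration, and expressions such as $\mu[0,t]$, refer to the time coordinate. The following rules come from Fubini's theorem and the tower property, and are used throughout.
\begin{itemize}
\item For adapted $f(t,x)$, $E\int f\,d\mu_S=E[f(S,-u)]$ and $E\int f\,d\mu_T=E[f(T,u)]$.
\item Under $E\int\cdots d\mu_S$ or $E\int\cdots d\mu_T$, any integrand may be replaced by its conditional expectation $E_t$.
\item If $\varphi(x)$ is bounded and known at time $t$, then $E_t\int_t^{n+1}\varphi\,d\mu_S=E_t[\varphi(-u)\one_{S>t}]$ and $E_t\int_t^{n+1}\varphi\,d\mu_T=E_t[\varphi(u)\one_{T>t}]$. For odd $\varphi$ their sum is $E_t[\varphi(u)\one_{S\le t<T}]$.
\end{itemize}

Let $\pi_x$ be the orthogonal projection on the line through the unit vector $x$. Operators carry the Hilbert--Schmidt norm, so $\langle\pi_x,\pi_u\rangle=\langle x,u\rangle^2$. Put
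\begin{align*}
Z_t&=E_t[u\one_{S\le t<T}], & p_t&=P_t(S\le t), & \Pi_t&=E_t[\pi_u\one_{S\le t}],\\
A_t&=\int_0^tx\,d\mu, & \alpha_t&=\mu_S[0,t], & \Gamma_t&=\int_0^t\pi_x\,d\mu_S,
\end{align*}
and write $A,\alpha,\Gamma$ for the values at $n+1$. The rules give $E[\alpha]=1$ and
\begin{gather}
Z_t+A_t=E_t[A],\qquad p_t-\alpha_t=E_t[1-\alpha],\qquad \Pi_t-\Gamma_t=E_t[\pi_u-\Gamma],\label{marts}\\
E\langle u,X_{T_0}-X_{S_0}\rangle=E\int\langle x,E_t[X_n]\rangle\,d\mu=E\langle A,X_n\rangle.\label{pairing}
\end{gather}
Since $|Z_t|\le p_t\le1$, the following quantities are nonnegative:
\begin{gather*}
h(t,x)=p_t-\langle Z_t,x\rangle,\qquad \kappa=\int h\,d\mu+\int(1-p_t)\,d\mu_T,\qquad \delta=E(1-\alpha)^2+2E[\kappa],\\
\nu=\sup_t\big(|p_t-\alpha_t|\vee|\Pi_t-\Gamma_t|\big).
\end{gather*}

\begin{lemma}\label{deficit}
{\rm(i)} $E|A|^2=2E\int\langle Z_t,x\rangle\,d\mu=3-\delta$.

\noindent{\rm(ii)} $|p_t\pi_x-\Pi_t|^2\le4p_th(t,x)$ and $E[\nu^2]\le12\delta$.

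\noindent{\rm(iii)} Each of $E\int|x-u|^2d\mu_T$, $E\int(\alpha-\alpha_t)\,d\mu_T$ and $E\,\mu[T,n+1]$ is at most $2\delta$.
\end{lemma}

\noindent{\bf Proof}. From $|A|^2=2\int\langle A-A_t,x\rangle\,d\mu$ and (\ref{marts}) we get the first equality in (i). Expanding $\alpha^2$ and $|\Gamma|^2$ in the same way gives
\begin{equation}\label{energy}
E(1-\alpha)^2=1-2E\int p_t\,d\mu_S,\qquad E|\pi_u-\Gamma|^2=1-2E\int\langle\Pi_t,\pi_x\rangle\,d\mu_S.
\end{equation}
The first of these turns $2E\int(p_t-h)\,d\mu$ into $3-\delta$, which proves (i).

Next, $h=E_t[(1-\langle u,x\rangle)\one_{S\le t<T}+\one_{T\le t}]$. Hence
\[
\tfrac12E_t[\,|\pi_x-\pi_u|^2\one_{S\le t}]=p_t-\langle\Pi_t,\pi_x\rangle=E_t[(1-\langle u,x\rangle^2)\one_{S\le t}]\le2h.
\]
The first part of (ii) follows by Cauchy--Schwarz. By (\ref{energy}), also $E|\pi_u-\Gamma|^2\le E(1-\alpha)^2+4E[\kappa]\le2\delta$. Doob's inequality, applied to (\ref{marts}), gives $E[\nu^2]\le4(\delta+2\delta)$.

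Finally, $|E_t[u]-Z_t|\le1-P_t(S\le t<T)\le1-\langle Z_t,x\rangle$, so $E_t|x-u|^2\le4(h+1-p_t)$. Together with $E_t[\alpha-\alpha_t]=1-p_t$, $P_t(T\le t)\le h$ and $E[\kappa]\le\delta/2$, this proves (iii).

\head{Proof of Theorem \ref{equal}(i)} Normalize $\sigma=1$, and choose $S_0,T_0,u$ with $X_{T_0}-X_{S_0}=Du$. By (\ref{pairing}) and Lemma \ref{deficit}(i),
\[
E|\sqrt3X_n-A|^2=6\varepsilon-\delta.
\]
So $\delta\le6\varepsilon$, and Doob's inequality gives $E\max_j|\sqrt3X_j-E_j[A]|\le2\sqrt{6\varepsilon}$.

Fix a sample point and any unit vector $v\perp u$. Then $\langle\Gamma_tv,v\rangle\le\langle\Gamma v,v\rangle\le\nu$. By Cauchy--Schwarz,
\[
\langle Z_t,v\rangle^2\le\langle\Pi_tv,v\rangle\le2\nu,\qquad \int|\langle x,v\rangle|\,d\mu_S\le\sqrt{\alpha\nu}.
\]
Since $E_t[A]=Z_t+A_t$, it follows that
\[
\sup_t\dist(E_t[A],\mathbb Ru)\le\sqrt{2\nu}+\sqrt{\alpha\nu}+\int|x-u|\,d\mu_T.
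\]
By Lemma \ref{deficit}, the right side has mean at most $(1+\sqrt2)(12\delta)^{1/4}+\sqrt{2\delta}$. As $\varepsilon\le1$,
\[
\sqrt3\,E[w]\le\big((1+\sqrt2)72^{1/4}+\sqrt{12}+2\sqrt6\big)\varepsilon^{1/4}\le9\sqrt3\,\varepsilon^{1/4}.
\]
If $w=0$, any two points of the path are linearly dependent, so the path lies on a line.

\head{Proof of Theorem \ref{equal}(ii) and (iii)} Sufficiency in (ii) is Theorem \ref{main}(ii). Suppose $\varepsilon=0$, and let $\beta=\inf\{t:X_t\ne0\}$. On $\{\beta<\infty\}$, the line that carries the path is determined immediately after $\beta$. By right-continuity of the filtration, it is spanned by an $\FF_\beta$-measurable unit vector $v$, chosen arbitrarily on $\{\beta=\infty\}$. Then $Y_t=\langle X_t-X_{t\wedge\beta},v\rangle$ is a continuous martingale and $X_t=Y_tv$. By the Dambis--Dubins--Schwarz theorem, on an extension of the space $Y_t=B(\langle Y\rangle_t)$, and $\tau=\langle Y\rangle_\infty$ has mean $\sigma^2=3d^2$.

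Apply Lemma \ref{leash} and (\ref{pathwise}), with $k=1$, to a sample $x_0,\dots,x_n=Y_\infty$ of $Y$. If $D'$ is the diameter of the sample, then
\[
E\Big[(2r+\ell-D')+(d-r)+\frac{|Y_\infty-y_n|^2}{2d}\Big]\le3d-E[D'].
\]
The right side tends to $0$ as the sample is refined, so the three nonnegative terms tend to $0$ in probability. By Lemma \ref{leash}(i), $\min_jx_j\ge y_n-\ell-r$, and therefore
\[
\max_jx_j\ge y_n+r-(2r+\ell-D').
\]
In the limit, $M(\tau)\ge B(\tau)+d$. Likewise $m(\tau)\le B(\tau)-d$. Thus $\tau\ge\TT_d$ by (\ref{Td}). Since the means agree, $\tau=\TT_d$ a.s.

If a stopping time $\tau$ maximizes $E[D(\tau)-c\tau]$, then $\frac3{4c}=E[D(\tau)]-c\sigma^2\le\sqrt3\sigma-c\sigma^2$. This forces $\sigma=\sqrt3/(2c)$ and $\varepsilon=0$. The preceding paragraph, applied to $Y_t=B(t\wedge\tau)$, gives (iii).

\subsection{Proof of Theorem \ref{banach}}

\noindent{\bf Proof of (i)}. One direction is Corollary \ref{ratio}. For the other, fix $0<a<1$ and take $d=a/(2\sqrt k)$. By scaling and the law of large numbers, $\TT_{d,k}\to a^2$ in probability, and the sum of the $k$ swings divided by $\sqrt k$ tends in probability to $2a$. Hence $\liminf_kE[V_k]/\sqrt k\ge2$ for Brownian Motion on $[0,1]$.

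Given unit vectors $x,y$ of the Banach space, run a Brownian Motion in direction $x$ for one unit of time, and then in direction $y$ for another. This martingale has $\liminf_kE[V_{2k}]/\sqrt k\ge4$. The assumed inequalities give $4\le\sqrt8\,\sigma$, that is,
\begin{equation}\label{gauss}
E\|g_1x+g_2y\|^2\ge2
\end{equation}
for independent standard normal $g_1,g_2$.

We finish with the classical ellipse argument (compare Day \cite{Day}). In any two-dimensional subspace, the ellipse of largest area inside the unit ball defines a Euclidean norm $|\cdot|\ge\|\cdot\|$. It touches the unit sphere at two linearly independent points $x,y$. Since $E|g_1x+g_2y|^2=2$, (\ref{gauss}) forces the two norms to agree almost everywhere on the subspace, and hence everywhere on it. So the parallelogram law holds.

\head{Proof of (ii)} The upper bound follows from $D\le2\sup_t\|X_t\|$ and the Dubins \& Schwarz inequality for the submartingale $\|X\|$. By its sharpness, there are finite real martingales $Y_0=0,\dots,Y_n$ with $E[Y_n^2]=1$ and $E\max_j|Y_j|$ arbitrarily close to $\sqrt2$. Independently, draw a uniform word of length $n$ from $m$ letters. Let $W_j\in\ell_1$ be its conditional law given its first $j$ letters. Then $\|W_j\|=1$ and $\|W_j-W_{j-1}\|=2(1-1/m)$. The martingale
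\[
0,\ Y_1W_0,\ Y_1W_1,\ Y_2W_1,\ Y_2W_2,\ \dots,\ Y_nW_n
\]
has $\sigma=1$ and $D\ge2(1-1/m)\max_j|Y_j|$. Let $m\to\infty$.

\head{Proof of (iii)} Martingales on a line show that the constant is at least $\sqrt3$. For the upper bound, assume $\epsilon_0\le1/2$ and write $\lesssim$ for inequality up to an absolute constant. Put $N(x)=\|x\|_*^2$ and $J=\frac12\nabla N$. Unit vectors are still Euclidean ones. For such $x$ let $\tilde x=x/\|x\|_*$, so that $\frac12\le|\tilde x|\le2$.

Use the notation of Section \ref{dual}, with $S_0,T_0,u$ chosen so that $\langle\tilde u,X_{T_0}-X_{S_0}\rangle=D$, the diameter in the new norm. Put $\tilde A_t=\int_0^t\tilde x\,d\mu$ and $\tilde A=\tilde A_{n+1}$. As in (\ref{pairing}),
\[
E[D]=E\langle\tilde A,X_n\rangle\le\sigma\sqrt{E[N(\tilde A)]}.
\]
It therefore suffices to prove, with an absolute constant $C$, that
\begin{equation}\label{goal}
E[N(\tilde A)]\le3-\delta/2+C\epsilon_0\delta.
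\end{equation}

We shall compare $N$ with a quadratic form along a line that is selected early. Let $\tau$ be the first time at which $\mu[0,t]=\frac12$, or $n+1$ if there is none. Let $v$ be a unit vector minimizing $|\pi_v-2\int_0^\tau\pi_x\,d\mu|$, that is, a top eigenvector of the integral, chosen as a measurable function of it. Put $\theta(z)=\dist(z,\mathbb Rv)$. For unit $x$ we have $|\pi_x-\pi_v|=\sqrt2\,\theta(x)$, and $\theta(x)\one_{t>\tau}$ is adapted. Put also
\[
\rho=\nu+\sqrt\kappa,\qquad a_t=\int_0^t\theta(x)\,d\mu.
\]
By Lemma \ref{deficit}, $E[\rho^2]\lesssim\delta$.

\begin{lemma}\label{early}
Almost surely, $\mu_T[0,\tau]\le8\rho^2$, $\theta(u)\lesssim\rho$, $a_\tau\lesssim\rho^{4/5}$, and
\[
I_1:=\int_0^\tau\theta(x)^2\big(a_t+\mu[0,t]\,\theta(x)\big)\,d\mu\lesssim\rho^2.
\]
\end{lemma}

\noindent{\bf Proof}. If $\nu\le\frac14$, then $p_t\le\frac34$ up to time $\tau$, so $\mu_T[0,\tau]\le4\kappa$. Otherwise $\mu_T[0,\tau]\le\frac12\le8\nu^2$. This proves the first bound.

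Let $\mu'=\mu_S+\one_{t\le\tau}\mu_T$ and $s_t=\mu'[0,t]$. We prove the second bound together with
\begin{equation}\label{angle}
\theta(x)\lesssim\rho/s_t+\sqrt{h(t,x)/s_t}\qquad(t\le\tau,\ s_t>0,\ |x|=1).
\end{equation}
Both are trivial if $\rho>\frac14$, and (\ref{angle}) is trivial if $s_t<\rho$. So let $\rho\le\frac14$, and put $q_t=s_t^{-1}\int_0^t\pi_x\,d\mu'$. By the first bound, $|p_t-s_t|\le3\rho$ and $|\Pi_t-s_tq_t|\le3\rho$ for all $t$. Whenever $s_t\ge\rho$, Lemma \ref{deficit}(ii) therefore gives
\begin{equation}\label{nearq}
|\pi_x-q_t|\le6\rho/s_t+4\sqrt{h(t,x)/s_t}.
\end{equation}
Now $dq=s^{-1}(\pi_x-q)\,d\mu'$. By Cauchy--Schwarz and $\int h\,d\mu\le\rho^2$, for such $t$,
\[
|q_{n+1}-q_t|\le\int_t^{n+1}\big(6\rho s^{-2}+4\sqrt h\,s^{-3/2}\big)\,d\mu'\lesssim\rho/s_t.
\]
At time $n+1$ we have $p=1$, $\Pi=\pi_u$ and $\frac34\le\alpha\le s_{n+1}\le\frac74$. Hence $|q_{n+1}-\pi_u|\lesssim\rho$, and so $|q_t-\pi_u|\lesssim\rho/s_t$. Also $s_\tau=\frac12$, so the choice of $v$ gives $|\pi_v-q_\tau|\le|\pi_u-q_\tau|\lesssim\rho$. Thus $\theta(u)\lesssim\rho$, and (\ref{angle}) follows from (\ref{nearq}).

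Since $\theta(x)\le1$, (\ref{angle}) implies $\theta\lesssim(\rho/s)^{4/5}+(h/s)^{2/5}$. H\"older's inequality then gives $a_t\lesssim\rho^{4/5}s_t^{1/5}$ for $t\le\tau$, which includes the third bound. Also $a_t\le s_t$. Writing $\omega=1\wedge(\rho/s)$, we thus have $a_t\lesssim s\omega^{4/5}$ and $\theta\lesssim\omega+(1\wedge\sqrt{h/s})$. Consequently
\[
I_1\lesssim\int_0^\infty s\,\omega^{14/5}\,ds+\int h\,d\mu\lesssim\rho^2.
\]

\head{Concluding the proof of Theorem \ref{banach}(iii)} We split $N(\tilde A)$ into a main term and three errors.

\medskip\noindent{\em The main term.} Define an adapted kernel, odd in $x'$, and its integral over pairs $(t,x),(t',x')$:
\[
K_t(x,x')=\begin{cases}\langle\tilde x,J\tilde x'\rangle,&t\le\tau,\\ \langle J\tilde x,\tilde x'\rangle,&t>\tau,\end{cases}
\qquad I=2\iint_{t<t'}K_t(x,x')\,d\mu\,d\mu.
\]
The Hessian of $N$ is at least $2-\epsilon_0$. So, by Euler's identity,
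\[
1-\langle J\tilde x,\tilde x'\rangle=\tfrac12\big(N(\tilde x')-N(\tilde x)-\langle\nabla N(\tilde x),\tilde x'-\tilde x\rangle\big)\ge\frac{2-\epsilon_0}4|\tilde x-\tilde x'|^2.
\]
Moreover $|\tilde x-\tilde x'|^2\ge|\tilde x||\tilde x'||x-x'|^2\ge|x-x'|^2/(1+\epsilon_0)$. Hence $K_t(x,x')\le\frac12(1+\langle x,x'\rangle)$. By Lemma \ref{deficit}(i),
\begin{align}
E[I]&=2E\int E_t[K_t(x,u)\one_{S\le t<T}]\,d\mu\le E\int(p_t+\langle Z_t,x\rangle)\,d\mu\nonumber\\
&=3-\delta+E\int h\,d\mu\le3-\delta/2.\label{mainterm}
\end{align}

\noindent{\em The errors.} Let $Q$ be the bilinear form $\frac12N''(v)$, and let $F(z)=N(z)-Q(z,z)$. The function $F$ is even and $2$-homogeneous. It vanishes at $\pm v$ together with its first two derivatives, and $F'''=\phi'''$. Taylor's formula about the nearer of $\pm v$ gives, for $z\ne0$ and unit $x'$,
\[
|F(z)|\lesssim\epsilon_0\,\theta(z)^3/|z|,\qquad |\nabla F(x')|\lesssim\epsilon_0\,\theta(x')^2.
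\]
Now $\langle\nabla F(x'),x'\rangle=2F(x')$, and one of $|x\pm x'|$ is $\lesssim\theta(x)+\theta(x')$. It follows that
\[
|Q(\tilde x,\tilde x')-\langle\tilde x,J\tilde x'\rangle|=\tfrac12|\langle\nabla F(\tilde x'),\tilde x\rangle|\lesssim\epsilon_0\,\theta(x')^2\big(\theta(x)+\theta(x')\big).
\]
Insert this in $N(\tilde A)=F(\tilde A)+2\iint_{t<t'}Q(\tilde x,\tilde x')\,d\mu\,d\mu$, interchanging $x$ and $x'$ when $t>\tau$. Since $\mu[0,\tau]\le\frac12$, we obtain
\begin{equation}\label{errors}
|N(\tilde A)-I|\lesssim\epsilon_0(I_1+I_2+I_3),
\end{equation}
where $I_1$ is as in Lemma \ref{early} and, with $0/0=0$,
\[
I_2=\int_\tau^{n+1}\theta(x)^2\big(1+\mu[t,n+1]\big)\,d\mu,\qquad I_3=\theta(\tilde A)^3/|\tilde A|.
\]
Lemma \ref{early} gives $E[I_1]\lesssim\delta$. Since $E_t\,\mu[t,n+1]\le2$, it also gives $E[I_2]\le6E[\theta(u)^2]\lesssim\delta$.

For $I_3$, put $a=a_\tau\le\frac12$, $\eta=\sqrt a$ and $b=\int_\tau^{n+1}\theta(x)\,d\mu$. As $\theta(\tilde A)$ is at most both $|\tilde A|$ and $2(a+b)$,
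\[
I_3\lesssim b^2+a^{5/2}+a^2\one_{|\tilde A|\le\eta}.
\]
Here $E[a^{5/2}]\lesssim E[\rho^2]\lesssim\delta$. Expanding $b^2$ as a double integral and using Doob's inequality,
\[
E[b^2]\le4E\int_\tau^{n+1}\theta(x)E_t[\theta(u)]\,d\mu\le4E\big[b\sup_tE_t[\theta(u)]\big]\le8\sqrt{E[b^2]\,E[\theta(u)^2]},
\]
so $E[b^2]\lesssim\delta$.

It remains to show that $E[a^2\one_{|\tilde A|\le\eta}]\lesssim\delta$. The event $\{T\le\tau\}$ has probability $E\,\mu_T[0,\tau]\lesssim\delta$. On the event $\{\mu[T,n+1]>\eta\}$ we have $a^2\le\mu[T,n+1]$, whose mean is at most $2\delta$. Outside these two events, $|\tilde A|\le\eta$ implies $|\tilde A_T|\le3\eta$. Since $a\one_{t>\tau}$ is adapted, what is left is at most
\[
E\big[a^2\,\mu_T\{t:|\tilde A_t|\le3\eta\}\big].
\]
The times with $\alpha-\alpha_t>\eta$ contribute at most $E\int(\alpha-\alpha_t)\,d\mu_T\le2\delta$. The other times with $|\tilde A_t|\le3\eta$ form a compact set. If it is nonempty, let $t_1\le t_2$ be its extreme points. Then $\mu_S[t_1,t_2]\le\eta$, so $|\int_{t_1}^{t_2}\tilde x\,d\mu_T|\le8\eta$. Because $\langle\tilde x,u\rangle\ge\frac12-|x-u|^2$,
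\[
\mu_T[t_1,t_2]\le16\eta+2\int|x-u|^2d\mu_T.
\]
By Lemma \ref{deficit}(iii), these times contribute at most $16E[a^{5/2}]+4\delta\lesssim\delta$.

Thus $E[I_3]\lesssim\delta$. Now (\ref{mainterm}) and (\ref{errors}) yield (\ref{goal}), and it is enough to take $\epsilon_0\le\min\{\frac12,\frac1{2C}\}$.

\section{An open problem: the spaces $\ell_p$}

Let $C(\mathcal B)$ be the best constant in $E[D]\le C\sigma$ for a nonzero Banach space $\mathcal B$. We have shown that $\sqrt3\le C(\mathcal B)\le2\sqrt2$, that $C(\ell_2)=\sqrt3$ and that $C(\ell_1)=2\sqrt2$. We have not described all the spaces with $C(\mathcal B)=\sqrt3$. In particular, Theorem \ref{banach}(iii) does not apply to $\ell_p$ for any $p\ne2$, even in two dimensions, because at the coordinate axes the unit circle has zero or infinite curvature. Is $C(\ell_p)=\sqrt3$ for all $p$ sufficiently close to $2$?

\end{document}
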